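\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Xx}{\mathsf X}
\newcommand{\Ss}{\mathsf S}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\KL}{{}^{\LL}K}

\begin{document}

\title[Holomorphic branes and twisted K-theory]{Holomorphic Branes and the
Twisted K-theory of Calabi--Yau Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

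\begin{abstract}
A gerbe whose class is not torsion has no twisted bundles of finite rank.
We show that on a three-dimensional Calabi--Yau orbifold with abelian
isotropy its twisted $K$-theory is nevertheless generated by holomorphic
twisted bundles of finite rank on surfaces, curves and points. This holds
for every $B$-field and every choice of discrete torsion. For arbitrary
isotropy these branes generate a subgroup of finite index. On a smooth
Calabi--Yau threefold every sufficiently positive class is the charge of a
single rigid line bundle on a smooth surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $D$-brane is, to a first approximation, a submanifold with a vector bundle
on it. Witten \cite{Wit} proposed that in the presence of a $B$-field the
charges of $D$-branes form a twisted $K$-group. Lupercio and Uribe \cite{LU}
described $B$-fields on an orbifold $\Xx$ as gerbes $\LL$ with connection,
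which put Witten's twisting and discrete torsion on the same footing. They
also observed that a twisted bundle of rank $n$ forces
$n\langle\LL\rangle=0$. For a gerbe whose class is not torsion they therefore
had to pass to Hilbert bundles.

The topology of the twisted group $\KL(\Xx)$ is now well understood. Its
foundations are in \cite{TXL,FHT}, and Tu and Xu \cite{TX} computed it with
complex coefficients. There remains the geometric half of Witten's proposal.
On a Calabi--Yau threefold the even-dimensional branes of interest are
\emph{holomorphic}. They are complex subvarieties with a twisted bundle of
finite rank whose curvature satisfies $F^{0,2}=B^{0,2}$. Do they account for
all of $\KL(\Xx)$?

For a smooth threefold and the trivial gerbe this is the integral Hodge
conjecture, which was proved by Voisin \cite{Voi} and extended by Totaro
\cite{Tot}. For torsion gerbes on abelian threefolds the question is studied
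by Hotchkiss and Perry \cite{HP}. With a non-torsion gerbe, even the analogue
of the Lefschetz $(1,1)$ theorem is missing, because there is no twisted
bundle on $\Xx$ to restrict to a divisor. In this paper we prove the
following. The terms are defined in Section~\ref{review}.

\begin{thmA}
Let $\LL$ be any gerbe with connection on a three-dimensional Calabi--Yau
orbifold $\Xx$. Let $\KL(\Xx)_0$ be the group of classes of rank zero, which
is all of $\KL(\Xx)$ if $\langle\LL\rangle$ is not torsion.
\begin{enumerate}
\item The charges of holomorphic branes generate a subgroup of finite index
in $\KL(\Xx)_0$.
\item They generate $\KL(\Xx)_0$ if the isotropy groups are abelian along
every sector on which the inner local system of $\LL$ is non-trivial.
\end{enumerate}
\end{thmA}

Part (2) covers all gerbes on orbifolds with abelian isotropy. It also covers
all gerbes with trivial inner local system on arbitrary Calabi--Yau orbifolds.
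For manifolds a single brane is enough.

\begin{thmB}
Let $\LL$ be a gerbe with connection on a smooth Calabi--Yau threefold $X$,
with $\langle\LL\rangle$ not torsion. Every class in $\KL(X)$ whose divisor
class $D$ is sufficiently ample is the charge of infinitely many rigid
holomorphic twisted line bundles on smooth surfaces. These surfaces are dense
in $|D|$. Every class in $\KL(X)$ is a difference of two such charges.
\end{thmB}

Among threefolds with nef canonical class and $h^{1,0}=h^{2,0}=0$, only those
with trivial canonical bundle behave in this way
(Proposition~\ref{converse}).

The method goes back to Green's density criterion for Noether--Lefschetz
loci, as used by Voisin \cite{Voi}, and by Benoist \cite{Ben} for Brauer
classes on surfaces. That $F^{0,2}=B^{0,2}$ imposes as many equations as a
surface has moduli is familiar in physics \cite{GMM}. Voisin verifies the
criterion for high multiples of an ample class on a smooth threefold. We need
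it for all sufficiently ample classes on singular threefolds, and we deduce it
from the Ax--Schanuel theorem \cite{BT}. This use of Ax--Schanuel is due to
\cite{ES,KU}; it was applied to surfaces in smooth threefolds in
\cite{BKU,Mas}.

The main new step concerns discrete torsion. As Vafa and Witten \cite{VW}
observed, discrete torsion prevents some singularities from being resolved.
We extract exactly the divisors that the gerbe allows. We then show that every
twisted class of rank zero determines a \emph{Cartier} divisor on the
resulting space, and that the gerbe is trivial on its general ample surfaces.

Two questions are not settled here. We do not know whether the hypothesis in
Theorem~A(2) can be dropped. For torsion gerbes we say nothing about classes
of non-zero rank, whose realization is a case of the period--index problem.

\section{A review of gerbes and twisted $K$-theory}\label{review}

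\subsection{Calabi--Yau orbifolds}\label{cy}

\begin{definition}
A \emph{Calabi--Yau orbifold} is a connected effective complex orbifold $\Xx$
of dimension three with trivial canonical bundle, whose underlying space $X$
is projective and has $H_1(X,\Z)=0$.
\end{definition}

The isotropy groups $G_x$ lie in $\mathrm{SL}_3(\C)$. Hence $X$ is
$\Q$-factorial, Gorenstein and canonical, and its singular set $\Sigma$ has
dimension at most one. Put $U=X-\Sigma$. Since $H^1(X,\OO)=H^2(X,\OO)=0$, we
have
$$H^2(B\Xx,\Z)=H^2(U,\Z)=\mathrm{Pic}(\Xx)=\mathrm{Cl}(X).$$

A \emph{sector} is a connected component of the orbifold of pairs $(x,g)$ with
$g\in G_x$. If $g$ has eigenvalues $e^{2\pi i w_j}$ with $0\le w_j<1$, its
\emph{age} is $w_1+w_2+w_3$. We use three known facts.

\begin{itemize}
\item[(a)] Crepant exceptional divisors $E$ over $X$ correspond to sectors of
age one. Locally $\mathrm{ord}_E$ is the monomial valuation with weights
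$w_j$, and its inertia group is generated by $g$ \cite{IR}.
\item[(b)] Any set of crepant divisors is the set of exceptional divisors of a
projective birational morphism $Y\to X$ with $Y$ normal and $\Q$-factorial
\cite[Cor.~1.4.3]{BCHM}.
\item[(c)] Such a $Y$ has a projective crepant resolution $Z\to Y$. Indeed,
$X$ has one \cite{BKR,CT}, a $\Q$-factorial terminalization of $Y$ differs
from it by flops, and flops preserve smoothness \cite{Kol1}.
\end{itemize}

The fibres of $Z\to X$ are simply connected \cite[Thm.~7.8]{Kol2}. The Leray
sequence with coefficients in $\Q/\Z$ then shows that
\begin{equation}\label{homZ}
H_1(Z,\Z)=0,\qquad H_2(Z,\Z)\to H_2(X,\Z)\ \text{ is onto.}
\end{equation}

\subsection{Gerbes and inner local systems}

We take gerbes, connections and twisted bundles in the sense of \cite{LU},
always unitary. A gerbe $\LL$ has a class
$\langle\LL\rangle\in H^3(B\Xx,\Z)$, which vanishes exactly when there is a
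twisted line bundle. A connection includes a real $2$-form $B$ on the charts,
the \emph{$B$-field}. We put no condition on its curvature $dB$.

Near $x$ the gerbe is given topologically by a central extension
$\tilde G_x$ of $G_x$ by $\mathrm U(1)$. If $g$ has order $n$, its lifts
$\tilde g$ with $\tilde g^n=1$ form a $\mu_n$-covering of the sector of $g$.
This covering is the \emph{inner local system} of $\LL$.

\begin{definition}
A sector is \emph{regular} if this covering has a section, and
\emph{irregular} otherwise. We fix a section $g\mapsto\tilde g$ over each
regular sector.
\end{definition}

A section is invariant under the isotropy groups of the sector. So $\tilde g$
commutes with all lifts of the centralizer of $g$.

\subsection{Twisted $K$-theory}\label{ktheory}

We write $\KL(\Xx)$ for the twisted $K^0$-group. Since $\Xx$ is the quotient
of its unitary frame bundle by $\mathrm U(3)$, this is a twisted equivariant
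$K$-group. It has localization sequences, Thom isomorphisms, and push-forwards
$f_!$ along representable holomorphic maps of compact orbifolds \cite{FHT}.
Near $x$, a class $v$ is given by a virtual representation $v_x$ of
$\tilde G_x$ on which $\mathrm U(1)$ acts with weight one.

On a space, the skeletal filtration $F^p$ gives a spectral sequence with first
differential $d_3=Sq^3_{\Z}-\langle\LL\rangle\cup$ \cite{AS}. Push-forward
induces the Gysin map on leading terms. Applying this to $B\Xx$, we find that
$\mathrm{rank}(v)\langle\LL\rangle=0$. A class of rank zero has a leading term
$$\delta(v)\in H^2(B\Xx,\Z)=\mathrm{Pic}(\Xx),$$
its \emph{divisor class}. On the $2$-skeleton the gerbe is trivial and
$\delta$ is $c_1$. In particular $G_x$ acts on the line bundle $\delta(v)$ by
the character $\det v_x$. If also $\delta(v)=0$, then $v$ has a leading term
in $H^4(B\Xx,\Z)$, which is well defined because $H^1=0$.

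\subsection{Holomorphic branes}

Every twisted bundle has connections compatible with the connection of $\LL$.
If $F$ is the curvature of one, then $\FF=\frac{i}{2\pi}F-B$ is a globally
defined $2$-form with values in endomorphisms.

\begin{definition}
A \emph{holomorphic brane} consists of a representable holomorphic map
$f\colon\Ss\to\Xx$ from a compact complex orbifold of dimension at most two,
not necessarily effective, and an $f^*\LL$-twisted bundle $E$ of finite rank
with a connection such that $\FF^{0,2}=0$. Its \emph{charge} is
$f_!E\in\KL(\Xx)_0$.
\end{definition}

On curves and points the condition is empty. On a surface the form $B^{0,2}$
is automatically $\bar\partial$-closed, so it makes $f^*\LL$ a holomorphic
gerbe, with a class in $H^2(\Ss,\OO^*)$. The condition then says that $E$ is a
holomorphic twisted bundle in the usual sense.

\begin{example}
Let $(\Z/2)^2$ act on a product of three elliptic curves by even sign changes.
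The quotient is the Calabi--Yau orbifold studied in \cite{VW}. It has $b_3=8$
and abelian isotropy. Theorem~A(2) applies to the product of its discrete
torsion with a gerbe of any curvature.
\end{example}

\section{Surfaces in a Calabi--Yau threefold}\label{surfaces}

In this section $Z$ is a smooth projective threefold with trivial canonical
bundle and $H^1(Z,\OO)=0$. Let $\mu\colon Z\to Y$ be a birational morphism to
a normal projective variety. Fix a very ample divisor $A$ on $Y$, and a
non-empty proper closed subset $R\subset Y$ outside which $\mu$ is an
isomorphism.

Call a Cartier divisor $D$ on $Y$ \emph{sufficiently ample} if $\OO(D-5A)$ and
$\II_R^2(D-5A)$ are globally generated. For any Cartier divisor $D$, this
holds for $D+nA$ with $n\gg0$.

Fix a sufficiently ample $D$. Let $M\subset|D|$ be the open set of members
whose pull-back $S_t\subset Z$ is smooth. By Kawamata--Viehweg vanishing,
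$S_t$ is connected and $b_1(S_t)=0$. Adjunction gives
\begin{equation}\label{count}
\dim M=h^{2,0}(S_t)=:h\ge 2 .
\end{equation}

\subsection{Monodromy}

\begin{lemma}\label{mono}
There is an orthogonal splitting $H^2(S_t,\Q)=V\oplus V^\perp$ of variations
of Hodge structure over $M$ with the following properties. The summand
$V^\perp$ has type $(1,1)$ and contains the image of $H^2(Z,\Q)$. We have
$V^{1,1}\ne0$, and the monodromy is Zariski dense in $\mathrm O(V)$.
\end{lemma}

\begin{proof}
Let $s_0$ define a very general member $S$, and consider the affine space
$\mathbf A=s_0+H^0(Y,\II_R^2(D))$. Along $\mu^{-1}R$ its members have the same
$1$-jet as $s_0$, so they are smooth there. On $Y-R$ they realize all $2$-jets
at one point and all $1$-jets at two points. Hence the singular members form
an irreducible hypersurface in $\mathbf A$, whose general point is a surface
with a single node. The monodromy group $\Gamma$ of this family is therefore
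generated by the reflections in one orbit of vanishing cycles, of square $-2$.
Let $V$ be their span. Then $V^\perp$ is the space of $\Gamma$-invariants.

The total space of the family is birational to the product of $Z$ with a
projective space, so its smooth compactifications have $h^{2,0}=0$. By the
theorem of the fixed part \cite{Del1}, $V^\perp$ has type $(1,1)$. It contains
an ample class, so it is non-degenerate by the Hodge index theorem. Thus $V$
is a non-degenerate Hodge substructure containing $H^{2,0}$. It is indefinite,
and $V^{1,1}\neq0$.

A $\Gamma$-stable subspace of $V_\C$ is either orthogonal to all vanishing
cycles or contains one of them. So $V_\C$ is irreducible. If $\Gamma$ were
finite, the intersection form on $V$ would be proportional to a definite form,
which it is not. By Deligne's lemma \cite[\S4.4]{Del2}, an infinite group
generated by the reflections in one spanning orbit is Zariski dense in the
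orthogonal group.

Finally, $S$ is very general, so $\mathrm{NS}(S)_\Q$ is a subvariation over
all of $M$. It contains $V^\perp$, and it meets the irreducible $V$ in zero.
So it equals $V^\perp$, and the splitting extends over $M$.
\end{proof}

\subsection{The period map}

For very general $t$, the Mumford--Tate group of a variation contains the
identity component of its algebraic monodromy group \cite{And}. Hence the
Mumford--Tate group of $H^3(Z,\Q)\oplus V_t$ contains
$1\times\mathrm{SO}(V)$.

\begin{lemma}\label{torelli}
Through a very general point $t\in M$ there is no algebraic curve along which
the Hodge structure $V$ is locally constant.
\end{lemma}

\begin{proof}
Suppose there is one. Along it both $V$ and $V^\perp$ have finite monodromy.
After passing to a cover we get a smooth affine curve $T$ and a family
$S_T\to T$ whose variation $H^2$ is constant and equal to $H^2(S_t)$. Since
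$b_1(S_t)=b_3(S_t)=0$, the theorem of the fixed part and the Leray--Hirsch
theorem give an isomorphism of mixed Hodge structures
$$H^3(S_T,\Q)\cong H^1(T,\Q)\otimes H^2(S_t,\Q).$$
The map $S_T\to Z$ is dominant. So the volume form $\Omega$ of $Z$ pulls back
to a non-zero holomorphic form on a smooth compactification of $S_T$. Its
class in $H^3(S_T,\C)$ is non-zero \cite{Del1}, and it lies in
$F^1H^1(T)\otimes H^{2,0}(S_t)$.

Pulling back and then pairing with $V_t$, we obtain a morphism
$$\psi\colon H^3(Z,\Q)\otimes V_t\to H^1(T,\Q)(-2)$$
that vanishes on $\Omega\otimes V_t^{2,0}$ but not on $\Omega\otimes V_\C$.
Its kernel is a Hodge substructure, so it is stable under
$1\times\mathrm{SO}(V)$. This contradicts the irreducibility of $V_\C$.
\end{proof}

Over a ball $\BB\subset M$ we identify all the groups $H^2(S_t,\Z)$. A class
$\gamma$ then defines a section $t\mapsto\gamma^{0,2}(t)$ of the bundle
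$H^{0,2}=H^2/F^1$, which has rank $h=\dim\BB$.

\begin{proposition}\label{green}
For $t_0$ in a dense subset of $\BB$ there is a class $\lambda\in V_\R$ such
that $\lambda^{0,2}$ has a non-degenerate zero at $t_0$.
\end{proposition}

\begin{proof}
Let $I=\{(t,\lambda):t\in\BB,\ \lambda\in F^1V_t\}$. By \eqref{count} this
manifold has the same dimension as $V_\C$. We claim that the Jacobian of the
projection $I\to V_\C$ is not identically zero.

Suppose it is. Then no point of $I$ is isolated in its fibre. Take $t$ very
general and $\lambda\in F^1V_t$ with $\lambda^2\neq0$. The compact dual of the
period domain is the Grassmannian of isotropic $h$-planes in $V_\C$. The
planes orthogonal to $\lambda$ form an algebraic subvariety $Q$ of codimension
$h$. Its preimage in $\BB$ is the fibre of $I$ over $\lambda$, so it has a
component through $t$ of codimension less than $h$.

By the Ax--Schanuel theorem \cite[Thm.~1.1]{BT}, such a component lies in the
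preimage of a proper weak Mumford--Tate subdomain, and this preimage is
algebraic. Here a weak Mumford--Tate subdomain is the orbit of a Hodge
structure under a normal subgroup of its Mumford--Tate group. Since $t$ is
very general, that Mumford--Tate group contains $\mathrm{SO}(V)$, which is
almost simple because $\dim V\ge2h+1\ge5$. So the subdomain is a point. The
period map thus has an algebraic fibre of positive dimension through $t$,
contrary to Lemma~\ref{torelli}. This proves the claim.

The Jacobian at $(t,\lambda)$ is the determinant of the derivative of
$\lambda^{0,2}$ at $t$. It is a polynomial in $\lambda$, and by Griffiths
transversality it depends only on $\lambda^{1,1}$. For $t_0$ in a dense subset
this polynomial is non-zero. It is then non-zero at some real point of
$V_{t_0}^{1,1}$.
\end{proof}

\subsection{Absorbing the $B$-field}

Let $\Ss_t$, $t\in\BB$, be a smooth holomorphic family of compact effective
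orbifold surfaces with birational morphisms $\Ss_t\to S_t$. Suppose the total
space carries a gerbe with connection and a smooth twisted line bundle $L$.
For $\gamma\in H^2(S_t,\Z)$, let $L(\gamma)$ be the tensor product of $L$ with
the pull-back of the smooth line bundle of class $\gamma$.

\begin{proposition}\label{absorb}
Let $\Lambda\subset H^2(S_t,\Z)$ be a subgroup whose rational span is $V$.
For a dense set of $t\in\BB$ there is a $\gamma\in\Lambda$ such that
$L(\gamma)$ has a connection with $\FF^{0,2}=0$ on $\Ss_t$, but has none on
the other nearby fibres.
\end{proposition}

\begin{proof}
Choose any connection on $L$. The surfaces $\Ss_t$ and $S_t$ have the same
holomorphic $2$-forms. So
$$\beta(t)\colon\omega\mapsto\int_{\Ss_t}\FF\wedge\omega$$
is a smooth section of $(H^{2,0})^*=H^{0,2}$. Changing the connection on a
fibre changes $\FF^{0,2}$ by an arbitrary $\bar\partial$-exact form. By Serre
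duality, $L(\gamma)$ has a connection with $\FF^{0,2}=0$ on $\Ss_t$ if and
only if
\begin{equation}\label{eq}
\beta(t)+\gamma^{0,2}(t)=0 .
\end{equation}

Take $t_0$ and $\lambda$ as in Proposition~\ref{green}. For $k=1,2,\dots$
choose $\gamma_k\in\Lambda$ within a bounded distance of $k\lambda$. Near
$t_0$ the sections $k^{-1}(\beta+\gamma_k^{0,2})$ converge to $\lambda^{0,2}$
in the $C^1$ topology. For large $k$ they therefore have non-degenerate zeros
$t_k$, and $t_k\to t_0$.
\end{proof}

We call the resulting branes \emph{rigid}. The surface is isolated, and so is
the line bundle on it, since $H^1(\Ss_t,\OO)=0$.

\section{Branes over smooth manifolds}

\subsection{One brane for each charge}

\begin{proof}[Proof of Theorem B]
We apply Section~\ref{surfaces} with $Z=Y=X$ and $R$ a point. Every class has
rank zero, and $F^4/F^6=H^4(X,\Z)$. By Poincar\'e duality
$d_3\colon H^3\to H^6$ is non-zero. So $F^6$ is cyclic of some finite order
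$N$, and it is generated by the charge of a point.

Let $v$ have sufficiently ample divisor class $D$, and let $i\colon S\to X$ be
a smooth member of $|D|$. By the Lefschetz theorem,
$H^3(S,\Z)=H_1(S,\Z)=0$ and $i_*\colon H^2(S,\Z)\to H^4(X,\Z)$ is onto. In
particular $S$ has a smooth twisted line bundle $L$. We first show that $L$
can be chosen with $i_!L=v$. All smooth members are isotopic, so it is enough
to do this for one of them.

We have $v-i_!L\in F^4$, and $i_!L(\gamma)-i_!L$ has leading term $i_*\gamma$.
So we may assume that $v-i_!L\in F^6$.

Since $|D|$ realizes all $5$-jets at a point, some member has an $E_8$
singularity. Take $S$ close to that member, so that a small ball of $X$ meets
$S$ in the Milnor fibre $W$. Trivialize the gerbe on the ball, and put
$\ell=c_1(L|_W)$. The lattice $H^2_c(W,\Z)=H^2(W,\Z)$ is the negative of
$E_8$. For $\gamma$ in this lattice, $i_!L(\gamma)-i_!L$ has compact support
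in the ball. By Riemann--Roch it is the charge of a point multiplied by
$$\tfrac12\gamma^2+\gamma\cdot\ell=\tfrac12(\gamma+\ell)^2-\tfrac12\ell^2 .$$
As $E_8$ represents every positive even integer, this takes all values modulo
$N$. So we can arrange that $i_!L=v$.

Next suppose that $i_*\gamma=0$. Write the line bundle of class $\gamma$ as
$1+x$ in $K(S)$. Then $i_!(Lx)$ and $i_!(Lx^2)$ lie in $F^6$, and
$$(1+x)^{2N}=1+2Nx+N(2N-1)x^2 .$$
Hence $i_!L(2N\gamma)=v$. Since $V$ is orthogonal to $H^2(X,\Q)$, it lies in
the kernel of $i_*$ on rational cohomology. So there is a subgroup $\Lambda$
spanning $V$ such that $i_!L(\gamma)=v$ for all $\gamma\in\Lambda$.
Proposition~\ref{absorb}, applied to each ball in $M$, now gives the branes.

For an arbitrary class $v$, let $w$ be the charge of a twisted line bundle on
a smooth member of $|nA|$ with $n\gg0$. The above applies to both $v+w$ and
$w$.
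\end{proof}

\subsection{The role of the Calabi--Yau condition}

\begin{proposition}\label{converse}
Let $X$ be a smooth projective threefold with $h^{1,0}=h^{2,0}=0$ whose
canonical bundle is nef and non-trivial. Let $A$ be ample and $n\gg0$. For any
gerbe on $X$ and a Baire generic $B$-field, no smooth member of $|nA|$ carries
a non-zero holomorphic twisted bundle.
\end{proposition}

\begin{proof}
If $K_X$ were numerically trivial, then $\chi(\OO_X)=0$ would give $K_X$ a
section, and $K_X$ would be trivial. So $K_X\cdot A^2>0$. For $S\in|nA|$,
Riemann--Roch gives
$$\dim|nA|-h^{2,0}(S)=-\tfrac12n^2K_X\cdot A^2+O(1)<0 .$$

Replace $B$ by $B+b$, where $b$ is a global real $2$-form. The determinant of
a holomorphic twisted bundle of rank $r$ gives a solution of the equation
\eqref{eq} for $\LL^r$, which now reads
$$\beta(t)+\gamma^{0,2}(t)=r\,b^{0,2}(t).$$
Fix $r$, $\gamma$ and a small closed ball of parameters $t$. The set of $b$
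for which there is a solution is closed. Choose a finite-dimensional space $P$
of real $2$-forms that maps onto $H^{0,2}(S_t)$ for all $t$ in the ball. For
any $b_0$, the solutions $(t,b)$ with $b\in b_0+P$ form a manifold of
dimension less than $\dim P$. So the closed set has empty interior. Countably
many such sets account for all cases.
\end{proof}

\section{Branes over orbifolds}

From now on $\Xx$ is a Calabi--Yau orbifold and $\LL$ is a gerbe with
connection on it. Let $K_{\rm hol}\subset\KL(\Xx)_0$ be the subgroup generated
by the charges of holomorphic branes.

\subsection{Curves and points}

\begin{lemma}\label{supp}
A class that vanishes on $U$ lies in $K_{\rm hol}$.
\end{lemma}

\begin{proof}
Such a class comes from $K$-theory with supports in $\Sigma$. Choose a finite
set $P$ such that $\Sigma-P$ is a disjoint union of smooth non-compact curves,
each with constant isotropy group. By localization and the Thom isomorphism,
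it is enough to treat the twisted $K$-groups of the points of $P$ and of these
curves. The former are generated by twisted representations, which are branes.

Let $C$ be one of the curves, with isotropy group $G$. It retracts onto a
graph, so its twisted $K^0$ is the group of monodromy invariant virtual
twisted representations of $G$. Monodromy permutes the irreducible
representations. Hence this group is generated by twisted bundles, and these
are determined by their fibres.

It remains to extend such a bundle to the normalization of the closure of $C$
in $\Xx$. At a puncture this orbifold has a chart whose group $H$ contains $G$
as a normal subgroup with cyclic quotient. The fibre of the bundle is an
$H$-invariant twisted representation of $G$. Since $H/G$ is cyclic, it extends
to $H$, and this extends the bundle.
\end{proof}

\begin{proposition}\label{curves}
If $v\in\KL(\Xx)_0$ and $\delta(v)=0$, then $v\in K_{\rm hol}$.
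\end{proposition}

\begin{proof}
Let $z\in H^4(U,\Z)=H_2(X,\Sigma;\Z)$ be the leading term of $v|_U$. It
extends to $B\Xx$, and $H^4(B\Xx,\Q)=H_2(X,\Q)$. So its boundary in
$H_1(\Sigma,\Z)$ is torsion. That group is free, so $z$ lifts to $H_2(X,\Z)$.
By \eqref{homZ} it lifts to $H_2(Z,\Z)$ for a crepant resolution $Z$. Voisin's
theorem \cite[Thm.~2]{Voi} says that $H_2(Z,\Z)$ is generated by algebraic
curves. Hence $z=\sum n_j[C_j\cap U]$, with irreducible curves $C_j\subset X$
not contained in $\Sigma$.

The normalization of $C_j$ in $\Xx$ is an effective orbifold curve. It has
$H^3=0$, so it carries a twisted line bundle. After subtracting $n_j$ times
the charge of this brane for each $j$, we have $v|_U\in F^6$. The group $F^6$
is generated by the charge of a point. Now apply Lemma~\ref{supp}.
\end{proof}

Thus $\delta$ embeds $\KL(\Xx)_0/K_{\rm hol}$ in
$\mathrm{Pic}(\Xx)/\delta(K_{\rm hol})$, and only divisor classes remain to be
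realized.

\subsection{Orbifold surfaces}\label{orbsurf}

Let $Z\to Y\to X$ be as in Section~\ref{cy}, and let $D$ be sufficiently ample
on $Y$. Take the fibre product over $X$ of the family $\{S_t\}$ with $\Xx$.
Normalize its main component and resolve the singularities. By generic
smoothness, over a Zariski open subset of $M$ we obtain a smooth family of
orbifolds $\Ss_t$. They have birational morphisms to $S_t$ and representable
maps $f_t\colon\Ss_t\to\Xx$. The divisor class of the charge of a twisted line
bundle on $\Ss_t$ is the image of $D$ in $\mathrm{Cl}(X)$.

\begin{proof}[Proof of Theorem A(1)]
Take $Y=X$. Since $b_3(\Ss_t)=b_1(\Ss_t)=0$, some power $f_t^*\LL^m$ is
topologically trivial. By Proposition~\ref{absorb} it is holomorphically
trivial for some $t$. For this $t$ the class of $f_t^*\LL$ in
$H^2(\Ss_t,\OO^*)$ is torsion.

Choose a smooth projective surface $S'$ mapping onto $\Ss_t$. On $S'$ every
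torsion holomorphic gerbe has a non-zero holomorphic twisted bundle
\cite{Gro}. This gives a brane whose divisor class is a positive multiple of
$D$. The sufficiently ample classes $D$ span $\mathrm{Pic}(\Xx)\otimes\Q$, so
$\delta(K_{\rm hol})$ has finite index in $\mathrm{Pic}(\Xx)$.
\end{proof}

\subsection{The partial resolution determined by a gerbe}

We now assume the hypothesis of Theorem~A(2). It says that for each $x$,
either $G_x$ is abelian or all sectors through $x$ are regular.

Let $\pi\colon Y\to X$ be a $\Q$-factorial model that extracts exactly the
crepant divisors of the \emph{regular} sectors of age one. Let $Z\to Y$ be a
crepant resolution. If all sectors through $x$ are regular, then $Y$ is
Gorenstein and terminal over a neighbourhood of $x$.

If $G_x$ is abelian, we diagonalize it and write $G_x=N/\Z^3$, where $w\in N$
acts with eigenvalues $e^{2\pi iw_j}$. The elements of age one are the points
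of $N$, other than the corners, in the triangle
$$\Delta=\{w: w_j\ge0,\ w_1+w_2+w_3=1\}.$$
Since $X$ is $\Q$-factorial, $\pi$ has a relatively ample exceptional divisor.
Its section algebra is defined by monomial valuations, so $Y$ is toric over a
neighbourhood of $x$. It is given by a subdivision of $\Delta$ into convex
polygons, whose vertices are the corners of $\Delta$ and the regular points.
We note two properties.
\begin{itemize}
\item Each vertex $e$ has a chosen lift $\tilde e$, central in $\tilde G_x$.
For a corner we take the identity.
\item A lattice point in the interior of $\Delta$ fixes only the origin. It is
therefore a vertex if and only if its lifts are central.
\end{itemize}

Let $v\in\KL(\Xx)_0$, and let $E$ be an exceptional divisor of $\pi$, with
chosen lift $\tilde g$ on its sector. Write the eigenvalues of $\tilde g$ on
$v_x$ as $e^{2\pi ia}$ with $0\le a<1$. Let $a_E(v)$ be the sum of these
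numbers $a$, counted with their virtual multiplicities. It is constant along
the sector. Choose a Weil divisor $D$ on $X$ of class $\delta(v)$, and put
$$D_v=\pi^*D-\sum_E a_E(v)\,E .$$

\begin{proposition}\label{cartier}
The divisor $D_v$ is Cartier.
\end{proposition}

\begin{proof}
A local equation of $D$ in an orbifold chart transforms by the character
$\det v_x$, and $\det v_x(g)=e^{2\pi ia_E(v)}$. By fact (a) of
Section~\ref{cy}, $\mathrm{ord}_E(\pi^*D)\equiv a_E(v)$ modulo $\Z$. So $D_v$
is an integral divisor, and it is $\Q$-Cartier. At Gorenstein terminal points
such a divisor is Cartier \cite[Lemma~5.1]{Kaw}. It remains to consider a
polygon $\sigma$ in a toric chart.

Write $v_x=\sum n_\rho\,\rho$ with $\rho$ irreducible, and choose three
vertices $e_1,e_2,e_3$ of $\sigma$. The central element $\tilde e_j$ acts on
$\rho$ by a scalar $e^{2\pi ia_\rho(e_j)}$ with $0\le a_\rho(e_j)<1$. Extend
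$a_\rho$ to a linear function on $N$, and put
$a=\sum n_\rho\dim(\rho)\,a_\rho$.

Locally $D$ is linearly equivalent to the divisor of a monomial with exponent
$m$, where $e^{2\pi i\langle m,w\rangle}=\det v_x(w)$. Since $D_v$ is
$\Q$-Cartier, it is given on $\sigma$ by a linear function. Comparing values
at the $e_j$ shows that this function is $m-a$. We must show that it is
integral on $N$.

Let $\tilde N$ be the pull-back of $\tilde G_x$ to $N$, and consider its
virtual representation
$$v_\sigma=\sum n_\rho\ \rho\otimes e^{-2\pi ia_\rho}.$$
Its determinant is $e^{2\pi i(m-a)}$. So it is enough to show that its
character $\chi$ vanishes.

The chosen lifts of the $e_j$ act trivially on each summand. Modulo the $e_j$,
an element of $N$ has the form $\sum c_je_j$ with $0\le c_j<1$ and
$\sum c_j\in\{0,1,2\}$. If the sum is $0$, then $\chi$ vanishes because $v$
has rank zero. If the sum is $2$, then the inverse element has sum $1$ and the
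conjugate character value. So we need only consider a lift $\tilde w$ of a
lattice point $w$ of the triangle $e_1e_2e_3$ other than the $e_j$. Such a
point is not a vertex of the subdivision, so its sector is irregular.

If $w$ is in the interior of $\Delta$, then $\tilde w$ is not central in
$\tilde G_x$. It is conjugate to $\zeta\tilde w$ for a scalar $\zeta\ne1$, so
its trace on every $\rho$ is zero.

Otherwise $w$ lies on a side of $\Delta$, say $w=c_1e_1+c_2e_2$. It fixes a
line, whose pointwise stabilizer $G'$ is a cyclic subgroup of a circle in
$\mathrm{SU}(2)$. On that circle, $e_1$ and $e_2$ are the nearest elements of
$G'$ on the two sides of $w$ that are trivial or regular. Decompose $v_x$ into
characters $\theta$ of $\tilde G'$, with multiplicities $n_\theta$. Then
$$\chi(\tilde w)=\sum_\theta n_\theta\,\theta(\tilde w)\,
e^{-2\pi i\,(c_1a_\theta(e_1)+c_2a_\theta(e_2))}.$$
This expression is symmetric in the two neighbours, and it makes sense at
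every point of the sector of $w$. It defines a locally constant function on
the inner local system, homogeneous of degree one in $\tilde w$. If it had a
non-zero value, the corresponding level set would be a section. The sector is
irregular, so $\chi(\tilde w)=0$.
\end{proof}

\subsection{Trivializing the gerbe on a surface}

Let $S_Y$ be a general member of a sufficiently ample linear system on $Y$.
Let $S\subset Z$ be its pull-back, and let $f\colon\Ss\to\Xx$ be as in
Section~\ref{orbsurf}.

\begin{lemma}\label{h1}
$H^3(S,\Z)=H_1(S,\Z)=0$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a character of the finite group $H_1(S,\Z)$. By the Lefschetz
theorem for quasi-projective manifolds \cite[Part~II]{GM}, its restriction to
$S_Y\cap Y_{\rm reg}$ extends to a character of $\pi_1(Y_{\rm reg})$. By
\eqref{homZ} it is enough to show that this character is unramified along
every exceptional divisor of $Z\to Y$. This holds for the divisors that map
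onto curves, since $S$ meets them transversally.

A divisor that maps to a point corresponds to an interior lattice point of a
polygon $\sigma$ in a toric chart. There $\kappa$ gives a character of $N$
which kills the lattice points on the boundary of $\sigma$. We claim that
these points generate $N$.

Take a vertex $e$ of $\sigma$ as origin, so that $N=\Z e\oplus\Z^2$ with
$\sigma$ in the plane of $\Z^2$. The commutator pairing of $\tilde N$ kills
$e$, so its radical is $\Z e\oplus k\Z^2$ for some $k\geq 1$. The vertices of
$\sigma$ lie in the radical, and its interior lattice points do not. Hence
$\sigma=k\sigma'$, where $\sigma'$ is a lattice polygon without interior
lattice points. The lattice points of any lattice polygon generate $\Z^2$. So
the primitive edge vectors of $\sigma'$ generate $\Z^2$. They are also the
primitive edge vectors of $\sigma$, which proves the claim.
\end{proof}

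\begin{proposition}\label{trivial}
The gerbe $f^*\LL$ is topologically trivial.
\end{proposition}

\begin{proof}
Let $\nu\colon\Ss\to S_Y$ be the projection. We first show that each point
$p\in S_Y$ has a neighbourhood $W_p$ such that the gerbe is trivial on
$\nu^{-1}W_p$. Let $x=\pi(p)$, and let $\alpha\in H^2(G_x,\mathrm U(1))$ be
the class of $\tilde G_x$. If $\alpha=0$ there is nothing to prove. This
covers all but finitely many $x$, since finite subgroups of $\mathrm{SU}(2)$
have trivial multiplier.

If all sectors through $x$ are regular, then $\alpha$ vanishes on abelian
subgroups. By Bogomolov's theorem \cite{Bog} such classes form the unramified
Brauer group of $\C^3/G_x$. This variety is birational to
$(\mathbf P^2/G_x)\times\mathbf P^1$, hence rational. So again $\alpha=0$.

There remain finitely many toric charts, and the general surface $S_Y$ avoids
their torus fixed points. So $p$ lies in the orbit of a cone $\tau$ of
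dimension at most two. Over a small $W_p$, the map $\Ss\to BG_x$ factors
through the classifying stack of the image of
$N_\tau=N\cap\mathrm{span}(\tau)$ in $G_x$. If $N_\tau$ has rank two, it has a
basis containing a vertex, and vertices are central. In all cases the
commutator pairing vanishes on $N_\tau$, so $\alpha$ vanishes on its image.
This gives a twisted line bundle $L_p$ on $\nu^{-1}W_p$.

Next let $C\subset S_Y$ be the intersection of $S_Y$ with the exceptional
divisors of $\pi$. There is a finite set $P\subset S_Y$ outside which the
following hold: $S\to S_Y$ is an isomorphism, $C$ is smooth, and $\Ss$ is a
root stack along $C$. Along $E\cap S_Y$ its isotropy group is generated by an
element $g$ of the sector of $E$. That sector is regular, so $g$ has a chosen
lift $\tilde g$.

Shrink the $W_p$ so that $W_p\cap P\subset\{p\}$. Tensor $L_p$ with powers of
the orbifold line bundles of the branches of $C$ through $p$, so that
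$\tilde g$ acts trivially on $L_p$ along $C-P$. For $p\neq q$ the overlap
$W_p\cap W_q$ avoids $P$, and the isotropy groups act trivially on
$L_p\otimes L_q^{-1}$. These line bundles therefore descend to $S$, together
with their multiplication maps. They define a gerbe on $S$ whose pull-back is
$f^*\LL$. By Lemma~\ref{h1} it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
Let $v\in\KL(\Xx)_0$. By Proposition~\ref{cartier}, both $D_v+nA$ and $nA$ are
sufficiently ample Cartier divisors on $Y$ for $n\gg0$. By
Proposition~\ref{trivial}, the general orbifold surfaces in both linear
systems carry smooth twisted line bundles. Proposition~\ref{absorb} then gives
a holomorphic brane of rank one in each system. Let $w_1$ and $w_2$ be their
charges. Then
$$\delta(w_1-w_2)=\pi_*D_v=\delta(v).$$
By Proposition~\ref{curves}, $v-w_1+w_2$ lies in $K_{\rm hol}$, and hence so
does $v$.
\end{proof}

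\begin{thebibliography}{99}

\bibitem{And} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures
and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992).

\bibitem{AS} M. Atiyah and G. Segal, \emph{Twisted $K$-theory and cohomology},
in Inspired by S. S. Chern, World Scientific, 2006.

\bibitem{BT} B. Bakker and J. Tsimerman, \emph{The Ax--Schanuel conjecture for
variations of Hodge structures}, Invent. Math. \textbf{217} (2019).

\bibitem{BKU} G. Baldi, B. Klingler and E. Ullmo, \emph{Non-density of the
exceptional components of the Noether--Lefschetz locus}, arXiv:2312.11246.

\bibitem{Ben} O. Benoist, \emph{The period-index problem for real surfaces},
Publ. Math. IH\'ES \textbf{130} (2019).

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010).

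\bibitem{Bog} F. Bogomolov, \emph{The Brauer group of quotient spaces of
linear representations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{51} (1987).

\bibitem{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay
correspondence as an equivalence of derived categories}, J. Amer. Math. Soc.
\textbf{14} (2001).

\bibitem{CT} J.-C. Chen and H.-H. Tseng, \emph{A note on derived McKay
correspondence}, Math. Res. Lett. \textbf{15} (2008).

\bibitem{Del1} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES
\textbf{40} (1971).

\bibitem{Del2} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES
\textbf{52} (1980).

\bibitem{ES} S. Eterovi\'c and T. Scanlon, \emph{Likely intersections},
preprint, 2022.

\bibitem{FHT} D. Freed, M. Hopkins and C. Teleman, \emph{Loop groups and
twisted $K$-theory I}, J. Topol. \textbf{4} (2011).

\bibitem{GMM} J. Gomis, F. Marchesano and D. Mateos, \emph{An open string
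landscape}, arXiv:hep-th/0506179.

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory},
Springer, 1988.

\bibitem{Gro} A. Grothendieck, \emph{Le groupe de Brauer II}, in Dix expos\'es
sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem{HP} J. Hotchkiss and A. Perry, \emph{The period-index conjecture for
abelian threefolds and Donaldson--Thomas theory}, preprint, 2024.

\bibitem{IR} Y. Ito and M. Reid, \emph{The McKay correspondence for finite
subgroups of $\mathrm{SL}(3,\C)$}, in Higher-dimensional complex varieties,
de Gruyter, 1996.

\bibitem{Kaw} Y. Kawamata, \emph{Crepant blowing-up of $3$-dimensional
canonical singularities and its application to degenerations of surfaces},
Ann. of Math. \textbf{127} (1988).

\bibitem{KU} N. Khelifa and D. Urbanik, \emph{Existence and density of typical
Hodge loci}, arXiv:2303.16179.

\bibitem{Kol1} J. Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989).

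\bibitem{Kol2} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of
algebraic varieties}, Invent. Math. \textbf{113} (1993).

\bibitem{LU} E. Lupercio and B. Uribe, \emph{Gerbes over orbifolds and twisted
$K$-theory}, Comm. Math. Phys. \textbf{245} (2004).

\bibitem{Mas} E. Mason, \emph{Density of Noether--Lefschetz loci for surfaces
in Fano and Calabi--Yau threefolds}, arXiv:2410.16974.

\bibitem{Tot} B. Totaro, \emph{The integral Hodge conjecture for $3$-folds of
Kodaira dimension zero}, arXiv:1907.08670.

\bibitem{TX} J.-L. Tu and P. Xu, \emph{Chern character for twisted $K$-theory
of orbifolds}, Adv. Math. \textbf{207} (2006).

\bibitem{TXL} J.-L. Tu, P. Xu and C. Laurent-Gengoux, \emph{Twisted $K$-theory
of differentiable stacks}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004).

\bibitem{VW} C. Vafa and E. Witten, \emph{On orbifolds with discrete torsion},
J. Geom. Phys. \textbf{15} (1995).

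\bibitem{Voi} C. Voisin, \emph{On integral Hodge classes on uniruled or
Calabi--Yau threefolds}, Adv. Stud. Pure Math. \textbf{45} (2006),
arXiv:math/0412279.

\bibitem{Wit} E. Witten, \emph{D-branes and $K$-theory},
arXiv:hep-th/9810188.

\end{thebibliography}

\end{document}
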